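\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Set}[2]{\{#1~\vert~#2\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{The range of outward compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

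\begin{abstract}
Holy, L\"ucke and M\"uller characterized several large cardinal notions through outward compactness principles for second-order logic. We determine which large cardinal properties between measurability and extendibility have such a characterization: the only restriction is definability by a $\Pi_3$-formula. We also answer two of their questions. Strong compactness has a characterization that meets their naturalness criterion, and the least compactness cardinal for the principle that they proposed for globally superstrong cardinals is singular if and only if there is a supercompact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Many large cardinals can be recognized by the compactness that they give to extensions of first-order logic. The prototype is a theorem of Magidor \cite{Mag}: all ${<}\kappa$-satisfiable theories in second-order logic $\LL^2$ have models exactly when some cardinal $\delta\leq\kappa$ is extendible.

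Holy, L\"ucke and M\"uller \cite{HLM} found a way to reach weaker large cardinals without changing the logic or its semantics. They require the small subtheories of a theory to be satisfiable in all outer models that are close to the universe. Closeness is specified by a formula $\Psi$, called an \emph{$\LL^2$-measure of closeness}. This leads to the notion of a \emph{$\Psi$-outward compactness cardinal for $\LL^2$}, which we recall in Section \ref{section:Prelim}. Their main theorem on $\LL^2$ describes these cardinals in terms of elementary embeddings, and it has the following consequence.

\begin{theorem}[Holy--L\"ucke--M\"uller \cite{HLM}]\label{theorem:HLM}
Let $P$ be measurability, strongness, $\omega_1$-strong compactness, supercompactness or extendibility. For a suitable $\LL^2$-measure of closeness $\Psi$, the $\Psi$-outward compactness cardinals for $\LL^2$ are exactly the cardinals $\kappa$ such that some $\delta\leq\kappa$ has the property $P$.
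\end{theorem}

Individual large cardinals in this region have also been characterized through compactness for omitting types and compactness for Henkin models (see \cite{Boney}, \cite{BDGM}, \cite{BO} and \cite{OP}). Section 4 of \cite{HLM} raises the problem of which further properties can be added to the list in Theorem \ref{theorem:HLM}. Our main result solves this problem.

\begin{theorem}\label{theorem:Main}
Let $P(v)$ be a formula such that $\ZFC$ proves that all extendible cardinals satisfy $P$ and that everything satisfying $P$ is a measurable cardinal. Then the following statements are equivalent:
\begin{enumerate}
\item\label{item:Main1} There is an $\LL^2$-measure of closeness $\Psi$ such that, provably in $\ZFC$, an infinite cardinal $\kappa$ is a $\Psi$-outward compactness cardinal for $\LL^2$ if and only if $P(\delta)$ holds for some $\delta\leq\kappa$.
\item\label{item:Main2} There is a $\Pi_3$-formula that, provably in $\ZFC$, is equivalent to $\exists\delta\leq\kappa~P(\delta)$ for all infinite cardinals $\kappa$.
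\end{enumerate}
In particular, \eqref{item:Main1} holds whenever $P$ is a $\Pi_3$-formula.
\end{theorem}

The theorem applies, for example, to strongly compact, tall, Shelah, superstrong and globally superstrong cardinals.

A cardinal that is at least as large as an extendible cardinal is a $\Psi$-outward compactness cardinal for every $\Psi$. Below the first extendible cardinal, our construction can also single out the cardinals with the property $P$ themselves. For this purpose, \cite{HLM} passes to the infinitary logics $\LL^2_{\kappa,\omega}$.

\begin{theorem}\label{theorem:Pointwise}
Let $P(v)$ be a $\Pi_3$-formula that provably implies measurability. Then there is an $\LL^2$-measure of closeness $\Psi$ such that, provably in $\ZFC$, an infinite cardinal $\kappa$ is a $\Psi$-outward compactness cardinal for $\LL^2$ if and only if $P(\kappa)$ holds or some $\delta\leq\kappa$ is extendible.
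\end{theorem}

Both results follow from Theorem \ref{theorem:General}, which deals with arbitrary $\Pi_3$-properties of cardinals. If a property can be verified in every level $V_\eta$, then one can let $\Psi$ carry out this verification in the smaller of the two models that it compares. This is done for strong compactness in \cite[Section 4]{HLM}. But a true $\Pi_3$-statement can fail in arbitrarily large levels $V_\eta$. Our formula $\Psi$ will instead reject all models into which a $\Sigma_2$-correct counterexample to the property embeds. The difficulty is to show that cardinals with the property still have embeddings whose targets are not rejected. We use iterated ultrapowers by a measure on either the first or the second measurable cardinal, and show that one of these two choices succeeds. This rests on a criterion for extendibility (Theorem \ref{theorem:Movable}) whose proof uses ideas of Goldberg \cite{G1,G2} and Woodin.

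The formulas that we construct satisfy the naturalness criterion of \cite{HLM}. For strong compactness, this gives a positive answer to \cite[Question 7.4]{HLM} (see Section \ref{section:Natural}).

Finally, we study the measure of closeness $\Psi_{gss}$ that was suggested in \cite{HLM} for globally superstrong cardinals. Question 7.3 of that paper asks whether $\Psi_{gss}$ characterizes these cardinals in the sense of Theorem \ref{theorem:HLM}, and whether its least compactness cardinal can be singular.

\begin{theorem}\label{theorem:GSS}
A $\Psi_{gss}$-outward compactness cardinal for $\LL^2$ exists if and only if there is a supercompact cardinal or a globally superstrong cardinal. Moreover, if $\kappa$ is the least $\Psi_{gss}$-outward compactness cardinal for $\LL^2$, then the following statements hold:
\begin{enumerate}
\item\label{item:GSS1} If there is a supercompact cardinal, then $\kappa$ is a singular strong limit cardinal that is smaller than all supercompact and all globally superstrong cardinals.
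\item\label{item:GSS2} If there is no supercompact cardinal, then $\kappa$ is the least globally superstrong cardinal, and $\kappa^+$ is not a $\Psi_{gss}$-outward compactness cardinal for $\LL^2$.
\end{enumerate}
\end{theorem}

Thus the proposed characterization fails in every model in which it is not vacuous. By Theorem \ref{theorem:Main}, a different measure of closeness does characterize globally superstrong cardinals.

\section{Measures of closeness and $\Psi$-large cardinals}\label{section:Prelim}

We first recall the notions from \cite{HLM} that we need. The theory $\ZFC^*$ is $\ZFC$ with Separation and Replacement for $\Sigma_2$-formulas only. The theory $\ZFC^-$ is $\ZFC$ with Collection and without the Power Set Axiom.

\begin{definition}\label{definition:Closeness}
Call $\langle N,M,\mu,\nu,\rho\rangle$ \emph{suitable} if $M\subseteq N$ are transitive sets of the same limit height, both are closed under pairs, products and intersections, $\mu<\nu<\rho$ are limit ordinals in $M$, and $\mu$ is a cardinal of $N$. A formula $\Psi(v_0,\ldots,v_4)$ is an \emph{$\LL^2$-measure of closeness} if $\ZFC$ proves \ref{A}--\ref{C} below, and \ref{D} and \ref{E} hold.
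\begin{enumerate}[label=(\Alph*)]
\item\label{A} Only suitable tuples satisfy $\Psi$.
\item\label{B} $\Psi(V_\theta,V_\theta,\mu,\nu,\rho)$ holds for all limit ordinals $\mu<\nu<\rho<\theta$ such that $\mu$ is a cardinal.
\item\label{C} If $\langle N,M,\mu,\nu,\rho\rangle$ is suitable and $\theta\in M$ is a limit ordinal above $\rho$, then intersecting $N$ and $M$ with $V_\theta$ does not change the truth value of $\Psi(N,M,\mu,\nu,\rho)$.
\item\label{D} $\Psi$ is $\Delta_1$ over each of the theories $\ZFC^*$ and $\ZFC^-$.
\item\label{E} For some $\LL^2$-formula $\Psi^*$, the theory $\ZFC^*$ proves that $\Psi(V_\theta,M,\mu,\nu,\rho)$ is equivalent to $\langle M,\in\rangle\models_{\LL^2}\Psi^*(\mu,\nu,\rho)$ whenever $\mu<\nu<\rho<\theta$ are limit ordinals and $M$ is transitive with $\theta\subseteq M\subseteq V_\theta$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\Psi$ be an $\LL^2$-measure of closeness and let $\kappa$ be an infinite cardinal.
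\begin{enumerate}
\item An $\LL^2$-theory $T$ is \emph{$\Psi$-outward satisfiable at $\kappa$} if some limit ordinal $\eta>\kappa$ has the following property. Let $\lambda<\kappa$ and $\vartheta>\eta$ be infinite cardinals with $T\in H_\vartheta$. In a $\Coll(\omega,\vartheta)$-generic extension, let $N$ be a transitive model of $\ZFC^*$ with $\Psi(N,V_\vartheta^V,\lambda,\kappa,\eta)$. Then, in $N$, all subsets of $T$ of size less than $\lambda$ are satisfiable.
\item If all such theories have models, then $\kappa$ is a \emph{$\Psi$-outward compactness cardinal for $\LL^2$}.
\item The cardinal $\kappa$ is \emph{$\Psi$-large} if, given limit ordinals $\kappa<\eta<\theta$, there are arbitrarily large cardinals $\lambda$ for which some elementary embedding $j$ of $V_{\theta+1}$ into a transitive set $M$ satisfies $j(\kappa)>\lambda$ and $\Psi(V_{j(\theta)},M\cap V_{j(\theta)},\lambda,j(\kappa),j(\eta))$.
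\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.5]{HLM}}]\label{theorem:Duality}
For every $\LL^2$-measure of closeness $\Psi$, the $\Psi$-outward compactness cardinals for $\LL^2$ are exactly the $\Psi$-large cardinals.
\end{theorem}

As in \cite{Bag}, we write $C^{(n)}$ for the class of all $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. The class $C^{(1)}$ consists of the fixed points of the $\beth$-function, and $C^{(2)}$ is $\Pi_2$-definable. If $\alpha\in C^{(n)}$, then true $\Pi_{n+1}$-statements with parameters in $V_\alpha$ hold in $V_\alpha$. Whenever we use the complexity of a notion, we assume that it is formalized by a formula of this complexity.

The ultrapower embedding given by an extender or a countably complete ultrafilter $E$ is denoted by $\map{j_E}{V}{M_E}$. If $\alpha\in C^{(1)}$ and $E,\xi\in V_\alpha$, then $V_\alpha$ correctly computes $j_E(V_\xi)$ and $j_E\restriction V_\xi$. We use derived extenders in the following standard form (see \cite[Section 26]{Kan}).

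\begin{lemma}\label{lemma:Extender}
Let $\alpha\in C^{(1)}$, let $e$ be an elementary embedding of $V_\alpha$ into a transitive set and let $\iota<\alpha$ be a limit ordinal. The ultrafilters $\Set{A\subseteq V_\iota}{a\in e(A)}$ for $a\in e(V_\iota)$ form an extender $E$ with a well-founded ultrapower, and $j_E(V_\iota)=e(V_\iota)$. For $\iota\leq\gamma<\alpha$, the assignment
$$j_E(f)(a)\longmapsto e(f)(a)\qquad(\map{f}{V_\iota}{V_\gamma},~a\in e(V_\iota))$$
is an elementary embedding $\map{k_\gamma}{j_E(V_\gamma)}{e(V_\gamma)}$ with $k_\gamma\circ j_E=e$ on $V_\gamma$.
\end{lemma}

The ultrapower is well-founded because a descending sequence could be represented by functions into $\vert V_\iota\vert^+$, and these functions lie in $V_\alpha$. The next lemma is due to Woodin (see \cite[Section 3.1]{G2}).

\begin{lemma}\label{lemma:Woodin}
If $E$ and $F$ are extenders with $M_E=M_F$, then $j_E$ and $j_F$ agree on the ordinals.
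\end{lemma}

\begin{proof}
Otherwise, let $\xi$ be the least ordinal on which some such pair of embeddings disagrees. Then $\xi$ is definable without parameters, so its image depends only on the target model. This is a contradiction.
\end{proof}

Finally, the pigeonhole principle and \cite[Proposition 23.15]{Kan} yield:

\begin{lemma}\label{lemma:Extendible}
Let $\kappa$ be an ordinal. If, for arbitrarily large $\gamma$, there is an elementary embedding of $V_\gamma$ into some $V_{\gamma'}$ that moves $\kappa$, then some $\delta\leq\kappa$ is extendible.
\end{lemma}

\section{Embeddings into ultrapowers}\label{section:Ultrapowers}

We now prove a version of Lemma \ref{lemma:Extendible} in which the targets are levels of ultrapowers of $V$. We write $\delta_0$ and $\delta_1$ for the first two measurable cardinals. Statements like $\kappa\geq\delta_1$ include the assertion that the cardinal in question exists.

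\begin{definition}\label{definition:Movable}
An ordinal $\kappa$ is \emph{movable over} a measurable cardinal $\delta$ if for every $\alpha>\kappa$, there is a $\delta$-complete ultrafilter $D$ on $\delta$, an ordinal $\beta$ and an elementary embedding $\map{e}{V_\alpha}{V_\beta^{M_D}}$ with $e(\kappa)\neq j_D(\kappa)$.
\end{definition}

Note that the existence of $D$, $\beta$ and $e$ is a $\Sigma_2$-statement about $\delta$, $\kappa$ and $\alpha$.

\begin{theorem}\label{theorem:Movable}
If $\kappa$ is movable over both $\delta_0$ and $\delta_1$, then some $\delta\leq\kappa$ is extendible.
\end{theorem}

The theorem is the conjunction of Lemmas \ref{lemma:Compact} and \ref{lemma:Internal} below. Following Bagaria and Magidor \cite{BM1}, we say that a cardinal $\sigma>\delta$ is \emph{$\delta^+$-strongly compact} if for every set $Y$, there is a $\delta^+$-complete fine ultrafilter on $\pow_\sigma(Y)$. This is a $\Pi_2$-property. For infinite $\delta$, it implies that $\sigma$ is $\omega_1$-strongly compact. By \cite{BM2}, we then have $2^\Lambda=\Lambda^+$ for all singular strong limit cardinals $\Lambda>\sigma$.

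\begin{lemma}\label{lemma:Compact}
If some ordinal is movable over $\delta_1$, then there is a $\delta_0^+$-strongly compact cardinal.
\end{lemma}

\begin{proof}
Let $\kappa$ be the least ordinal that is movable over $\delta_1$. Pick $\eta>\max(\kappa,\delta_1)$ of countable cofinality in $C^{(2)}$ such that $V_\eta$ is sufficiently elementary in $V$ to define $\kappa$ without parameters. Take $D$, $\beta$ and $e$ as in Definition \ref{definition:Movable} for $\alpha=\eta+\omega$, and set $M=M_D$. Since $\eta$ is a strong limit cardinal of countable cofinality above $\delta_1$, we have $j_D(\eta)=\eta$.

If $e(\eta)=\eta$, then $e$ and $j_D$ both restrict to elementary embeddings of $V_\eta$ into $V_\eta^M$, and so they agree on the definable element $\kappa$. Hence $e(\eta)>\eta$. As $e$ is continuous at $\eta$, there is a cardinal $\sigma$ with $\delta_1<\sigma<\eta<e(\sigma)$. The critical point of $e$ is measurable. Since $V_{\delta_1}\subseteq M$, the least measurable cardinal of $V_\beta^M$ is $\delta_0$. Thus $e(\delta_0)=\delta_0$ and $\crit(e)>\delta_0$.

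Fix $\sigma\leq\tau<\eta$. For $i<\tau$, choose $f_i$ with $e(i)=[f_i]_D$, and define
$$s~=~e(\tau)\cap[\xi\mapsto\Set{f_i(\xi)}{i<\tau}]_D.$$
Then $e[\tau]\subseteq s\in M$ and $\vert s\vert^M\leq j_D(\tau)<\eta<e(\sigma)$. Therefore $\Set{A\subseteq\pow_\sigma(\tau)}{s\in e(A)}$ is a $\delta_0^+$-complete fine ultrafilter. This shows that $\sigma$ is $\delta_0^+$-strongly compact in $V_\eta$, and hence in $V$.
\end{proof}

The next lemma establishes a form of Hamkins' approximation property \cite{Ham} for small ultrapowers. It is a variant of results of Goldberg \cite[Section 3]{G1} on ultrapowers below a strongly compact cardinal. We give a direct proof from the weaker hypothesis available here.

\begin{lemma}\label{lemma:Approx}
Let $D$ be a countably complete ultrafilter on an infinite cardinal $\delta$ and let $\sigma$ be $\delta^+$-strongly compact. If $A\subseteq j_D(Y)$ and $A\cap j_D(X)\in M_D$ for all $X\in\pow_\sigma(Y)$, then $A\in M_D$.
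\end{lemma}

\begin{proof}
For $X\in\pow_\sigma(Y)$, choose $\map{f_X}{\delta}{\pow(X)}$ with $[f_X]_D=A\cap j_D(X)$. Let $W$ be a $\delta^+$-complete fine ultrafilter on $\pow_\sigma(Y)$. For $\xi<\delta$, set
$$f(\xi)~=~\Set{y\in Y}{\text{$y\in f_Z(\xi)$ for $W$-almost all $Z$}}.$$
Fix $X\subseteq Y$ of size at most $\delta$. Then $W$-almost all $Z$ contain $X$, and for these $Z$ the set
$$B_Z~=~\Set{\xi<\delta}{f_Z(\xi)\cap X=f_X(\xi)}$$
belongs to $D$. Let $B$ be the set of all $\xi<\delta$ that lie in $B_Z$ for $W$-almost all $Z$. By $\delta^+$-completeness, $B=B_Z$ for $W$-almost all $Z$, and so $B\in D$. For $\xi\in B$, we have $f(\xi)\cap X=f_X(\xi)$. Hence $[f]_D\cap j_D(X)=A\cap j_D(X)$. Every element of $j_D(Y)$ lies in $j_D(X)$ for some such $X$, and it follows that $A=[f]_D$.
\end{proof}

\begin{lemma}\label{lemma:Internal}
If there is a $\delta_0^+$-strongly compact cardinal and $\kappa$ is movable over $\delta_0$, then some $\delta\leq\kappa$ is extendible.
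\end{lemma}

\begin{proof}
Let $\sigma$ be the least $\delta_0^+$-strongly compact cardinal, and let $\Lambda$ be the least element of $C^{(2)}$ above $\sigma$ that has countable cofinality. Fix $\gamma_0\in C^{(2)}$ above $\Lambda$ and $\kappa$. If $\gamma_0\leq\gamma\in C^{(1)}$, then $V_\gamma$ and $V$ satisfy the same $\Pi_2$-statements with parameters in $V_{\gamma_0}$. Hence a single formula without parameters defines $\Lambda$ in all these models $V_\gamma$.

Let $\gamma>\gamma_0$ be any element of $C^{(1)}$ of cofinality greater than $\Lambda$, and pick $\alpha\in C^{(1)}$ above $\gamma$. Take $D$, $\beta$ and $e$ as in Definition \ref{definition:Movable}, and set $M=M_D$. Then $j_D(\Lambda)=\Lambda$. Moreover, $\beta\geq\alpha>j_D(\gamma_0)$, and $\beta$ is a fixed point of the $\beth$-function of $M$. By the elementarity of $j_D$, the above formula defines $\Lambda$ in $V_\beta^M$. It follows that $e(\Lambda)=\Lambda$.

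For limit ordinals $\iota<\Lambda$, define
$$K_\iota~=~\Set{e(f)(a)}{\map{f}{V_\iota}{V_{\Lambda+1}},~a\in e(V_\iota)}.$$
The first claim is a local form of an argument in \cite[Section 3.2]{G2}.

\begin{claim*}
There is a limit ordinal $\iota<\Lambda$ with $V_\Lambda^M\subseteq K_\iota$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Since $2^\Lambda=\Lambda^+$, we can write $V_{\Lambda+1}$ as the union of an increasing chain $\seq{X_i}{i<\Lambda^+}$ of sets of size at most $\Lambda$. We have $e(\Lambda^+)=(\Lambda^+)^M\leq\Lambda^+$, so $e[\Lambda^+]$ is cofinal in $e(\Lambda^+)$. Thus $V_{\Lambda+1}^M=\bigcup_{i<\Lambda^+}e(X_i)$. Each $X_i$ is a countable union of sets of size less than $\Lambda$, and $e$ commutes with countable unions. Therefore every element of $V_{\Lambda+1}^M$ lies in some $K_\iota$.

Assume that the claim fails. Pick limit ordinals $\iota_n$, for $n<\omega$, that are cofinal in $\Lambda$, and pick $x_n\in V_\Lambda^M\setminus K_{\iota_n}$. As $M$ is closed under countable sequences, $\seq{x_n}{n<\omega}$ belongs to $V_{\Lambda+1}^M$, and hence to some $K_{\iota_m}$. Evaluating the sequence at $m$ gives $x_m\in K_{\iota_m}$, a contradiction.
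\end{proof}

Fix such an ordinal $\iota$ and let $E$ be the extender given by Lemma \ref{lemma:Extender}. Then $E\in V_\Lambda$. By the claim, $k_\Lambda$ is surjective. As an isomorphism between transitive sets, it is the identity, and so $j_E(V_\Lambda)=V_\Lambda^M$.

It follows that $M_E=M$. Indeed, membership in exactly one of the classes $M_E$ and $M_D$ is a $\Sigma_2$-property with parameters $D,E\in V_\Lambda$. No element of $V_\Lambda$ has this property. Since $\Lambda\in C^{(2)}$, no set has it.

By Lemma \ref{lemma:Woodin}, the embeddings $j_E$ and $j_D$ agree on the ordinals. Hence $k=k_\gamma$ is an elementary embedding
$$\map{k}{V_{j_D(\gamma)}^M}{V_{e(\gamma)}^M}$$
that is the identity on $V_\Lambda^M$ and satisfies $k(j_D(\kappa))=e(\kappa)\neq j_D(\kappa)$.

\begin{claim*}
$k\in M$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We have $k\subseteq j_D(V_\beta)$. Fix $X\in\pow_\sigma(V_\beta)$, and let $d\in M$ be the set of all elements of $V_{j_D(\gamma)}^M$ that are first coordinates of pairs in $j_D(X)$. In $M$, the set $d$ has size less than $j_D(\sigma)<\Lambda$, and $j_D(\gamma)$ has cofinality greater than $\Lambda$. So $d$ has an enumeration $s\in V_{j_D(\gamma)}^M$ of length $\tau<\Lambda$. Since $k(s(\xi))=k(s)(\xi)$ for all $\xi<\tau$, we have $k\restriction d\in M$. Thus $k\cap j_D(X)\in M$, and Lemma \ref{lemma:Approx} applies.
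\end{proof}

Hence $M$ contains an elementary embedding of $V_{j_D(\gamma)}^M$ into one of its own levels that moves $j_D(\kappa)$. By the elementarity of $j_D$, some elementary embedding of $V_\gamma$ into a level of $V$ moves $\kappa$. Since $\gamma$ can be arbitrarily large, Lemma \ref{lemma:Extendible} completes the proof.
\end{proof}

We will apply Theorem \ref{theorem:Movable} to embeddings into long iterated ultrapowers. The following lemma makes this possible.

\begin{lemma}\label{lemma:Iterate}
Let $\map{j}{V}{M}$ be an iterated ultrapower embedding of length $\zeta>0$ given by a normal measure $U$ on $\delta$. Let $\bar\kappa<\bar\eta$ and $\kappa<\eta$ be ordinals such that $\bar\eta$ and $\eta$ are limits and $\bar\kappa\neq\kappa$. If $\bar\eta\in C^{(2)}$ and there is an elementary embedding $\map{e}{V_{\bar\eta}}{j(V_\eta)}$ with $e(\bar\kappa)=j(\kappa)$, then $\bar\kappa$ is movable over $\delta$ in $V_{\bar\eta}$, provided that $\delta<\bar\eta$.
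\end{lemma}

\begin{proof}
For a finite set $a\subseteq\zeta$, let $c_a$ be the tuple of critical points of the iteration with indices in $a$. Let $S_a$ be the class of all sets $j(f)(c_a)$, where $f$ is defined on the increasing maps from $a$ to $\delta$. We use the following standard facts (see \cite[Section 19]{Kan}):
\begin{itemize}
\item $M$ is the union of the classes $S_a$, and $S_a\subseteq S_b$ for $a\subseteq b$.
\item We have $c_a\in j(B)$ if and only if $B$ contains all increasing maps from $a$ to some fixed $A\in U$.
\item If $a\neq\emptyset$, then there is a $\delta$-complete ultrafilter $D$ on $\delta$ and an elementary embedding $\map{k}{M_D}{M}$ with range $S_a$ and $k\circ j_D=j$.
\end{itemize}
The next claim also belongs to the classical theory of iterated ultrapowers (cf.\ \cite{Kun}).

\begin{claim*}
For each $x\in M$, there is a smallest finite set $a=\supp(x)$ with $x\in S_a$.
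\end{claim*}

\begin{proof}[Proof of the Claim]
Assume that $x=j(f)(c_a)=j(g)(c_b)$ and $\xi\in a\setminus b$. It suffices to show that $x\in S_{a\setminus\{\xi\}}$. Pick $A\in U$ with $f(s\restriction a)=g(s\restriction b)$ for all increasing $\map{s}{a\cup b}{A}$. Let $A'\in U$ consist of the elements of $A$ that are limit points of $A$. If two increasing maps from $a$ to $A'$ differ only at $\xi$, then they extend to increasing maps from $a\cup b$ to $A$ that agree on $b$. So $f$ takes the same value on both. Thus, on increasing maps into $A'$, the function $f$ does not depend on the coordinate $\xi$.
\end{proof}

Fix $\bar\kappa<\alpha<\bar\eta$. If $\vec x=\seq{x_n}{n<\omega}$ is a sequence of elements of $V_{\alpha+1}$, then $\vec x\in V_{\bar\eta}$ and $\supp(e(x_n))\subseteq\supp(e(\vec x))$ for all $n<\omega$. Hence the union of the sets $\supp(e(x))$ for $x\in V_{\alpha+1}$ is finite. Pick a non-empty finite set $a$ with $e[V_{\alpha+1}]\subseteq S_a$, and take $D$ and $k$ as above. Then $k^{-1}\circ e$ restricts to an elementary embedding of $V_\alpha$ into a level of $M_D$, and it sends $\bar\kappa$ to $j_D(\kappa)\neq j_D(\bar\kappa)$. The existence of such an ultrafilter and embedding is a $\Sigma_2$-statement, so it holds in $V_{\bar\eta}$.
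\end{proof}

\section{$\LL^2$-characterizations of $\Pi_3$-properties}\label{section:Characterizations}

We begin with the restriction on complexity.

\begin{proposition}\label{proposition:Pi3}
For every $\LL^2$-measure of closeness $\Psi$, the class of $\Psi$-outward compactness cardinals for $\LL^2$ is, provably in $\ZFC$, defined by a $\Pi_3$-formula.
\end{proposition}

\begin{proof}
By Theorem \ref{theorem:Duality}, it suffices to consider $\Psi$-largeness. This says that for all $\eta$ and $\theta$ and every lower bound on $\lambda$, there exist $\lambda$, $M$, $j$ and two levels of the cumulative hierarchy that stand in a $\Delta_1$-relation. Being the level $V_\xi$ is a $\Pi_1$-property of a set and $\xi$.
\end{proof}

The following theorem provides the converse.

\begin{theorem}\label{theorem:General}
Let $\varphi(v)$ be a $\Pi_3$-formula such that $\ZFC$ proves that $\varphi(\kappa)$ holds for all cardinals $\kappa$ that are greater than or equal to an extendible cardinal. Then there is an $\LL^2$-measure of closeness $\Psi_\varphi$ such that $\ZFC$ proves the following statements for all infinite cardinals $\kappa$:
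\begin{enumerate}
\item\label{item:General1} If $\kappa$ is a $\Psi_\varphi$-outward compactness cardinal for $\LL^2$, then $\varphi(\kappa)$ holds.
\item\label{item:General2} The converse holds in each of the following cases:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{case:a} $\kappa\geq\delta_1$.
\item\label{case:b} $\kappa=\delta_0$.
\item\label{case:c} $\kappa\geq\delta_0$, and all cardinals greater than or equal to $\delta_0$ satisfy $\varphi$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Fix $\varphi$ as in the theorem. Let $F$ be a finite fragment of $\ZFC$ that proves our assumption on $\varphi$, Lemma \ref{lemma:Extendible} and Theorem \ref{theorem:Movable}. We also require that $F$ proves the equivalences behind the complexity calculations made above, and that $V_\eta\models F$ implies $\eta\in C^{(1)}$.

\begin{definition}\label{definition:Obstruction}
Let $R$ be a transitive set that is closed under pairs and let $\mu,\nu\in R$ be ordinals. An \emph{obstruction} for $\langle R,\mu,\nu\rangle$ is a triple $\langle\bar\eta,\bar\kappa,e\rangle$ such that $\bar\kappa<\bar\eta<\mu$ and the following statements hold:
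\begin{enumerate}[label=(\roman*)]
\item\label{O1} $\map{e}{V_{\bar\eta}}{R}$ is an elementary embedding with $e(\bar\kappa)=\nu$.
\item\label{O2} $V_{\bar\eta}$ is a model of $F$ in which $\bar\kappa$ is an infinite cardinal and $\varphi(\bar\kappa)$ fails.
\item\label{O3} $V_{\bar\eta}\prec_{\Sigma_2}V_\beta$ for all $\beta\in C^{(1)}$ with $\bar\eta\leq\beta\leq\vert R\vert$.
\end{enumerate}
\end{definition}

All levels of the cumulative hierarchy in this definition have size at most $\vert R\vert$. By \cite{Mag}, a single $\LL^2$-sentence characterizes the structures that are isomorphic to limit levels of this hierarchy. Since $R$ is closed under pairs, copies of these levels and maps between them can be coded by subsets of $R$. We can therefore fix an $\LL^2$-formula $\chi(v_0,v_1)$, whose second-order variables range over subsets, such that $\ZFC$ proves
$$\langle R,\in\rangle\models_{\LL^2}\chi(\mu,\nu)~\Longleftrightarrow~\text{there is no obstruction for $\langle R,\mu,\nu\rangle$}$$
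for all $R$, $\mu$ and $\nu$ as above.

Let $\Psi_\varphi(N,M,\mu,\nu,\rho)$ state that the tuple is suitable, and that $\chi(\mu,\nu)$ holds in $\langle M\cap V_\rho,\in\rangle$ when the second-order quantifiers range over the subsets of $M\cap V_\rho$ that belong to $N$.

\begin{lemma}\label{lemma:IsMeasure}
The formula $\Psi_\varphi$ is an $\LL^2$-measure of closeness.
\end{lemma}

\begin{proof}
Suitability is a $\Delta_0$-property and is itself an $\LL^2$-measure of closeness \cite[Proposition 3.2]{HLM}. Clause \ref{A} is immediate. Clause \ref{C} holds because intersecting with $V_\theta$ changes neither $M\cap V_\rho$ nor the collection of its subsets in $N$.

The formula $\Psi_\varphi$ is $\Delta_0$ in its parameters and the set $M\cap V_\rho$. In both $\ZFC^*$ and $\ZFC^-$, this set is obtained from $M$ and $\rho$ by a provably total $\Delta_1$-operation. This gives \ref{D}. If $M$ is closed under pairs and $\theta\subseteq M\subseteq V_\theta$, then the rank function on $M$ is a subset of $M$, and so $M\cap V_\rho$ is $\LL^2$-definable over $M$ from $\rho$. Clause \ref{E} is then witnessed by the conjunction of the $\LL^2$-formula for suitability with the relativization of $\chi$ to $M\cap V_\rho$.

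For \ref{B}, let $\mu<\nu<\rho$ be limit ordinals, and assume that $\langle\bar\eta,\bar\kappa,e\rangle$ is an obstruction for $\langle V_\rho,\mu,\nu\rangle$. Then $V_\rho\models F$, so $\rho\in C^{(1)}$, and \ref{O3} gives $V_{\bar\eta}\prec_{\Sigma_2}V_\rho$. For $\bar\kappa<\alpha<\bar\eta$, the map $e\restriction V_\alpha$ belongs to $V_\rho$. It is an elementary embedding of $V_\alpha$ into $V_{e(\alpha)}$, and it moves $\bar\kappa$, because $\bar\kappa<\mu<\nu$. By $\Sigma_2$-elementarity, the hypothesis of Lemma \ref{lemma:Extendible} holds for $\bar\kappa$ in $V_{\bar\eta}$. Our choice of $F$ now implies that $\varphi(\bar\kappa)$ holds in $V_{\bar\eta}$, contradicting \ref{O2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:General}]
By Theorem \ref{theorem:Duality} and Lemma \ref{lemma:IsMeasure}, we may work with $\Psi_\varphi$-largeness.

\eqref{item:General1} Assume that $\varphi(\kappa)$ fails. Pick $\eta\in C^{(2)}$ above $\kappa$ such that $V_\eta$ satisfies $F$ and $\neg\varphi(\kappa)$, and set $\theta=\eta+\omega$. Let $\lambda>\eta$ be a cardinal and let $\map{j}{V_{\theta+1}}{M}$ be an elementary embedding into a transitive set with $j(\kappa)>\lambda$. Then $M\cap V_{j(\eta)}=j(V_\eta)$, and $\langle\eta,\kappa,j\restriction V_\eta\rangle$ is an obstruction for $\langle j(V_\eta),\lambda,j(\kappa)\rangle$. Hence $\kappa$ is not $\Psi_\varphi$-large.

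\eqref{item:General2} Assume that $\varphi(\kappa)$ holds and that we are in one of the three cases. Fix limit ordinals $\kappa<\eta<\theta$ and any $\lambda\in C^{(2)}$ above $\eta$. If $\kappa\geq\delta_1$ and $\kappa$ is movable over $\delta_0$ in $V_\eta$, then set $\delta=\delta_1$. Otherwise, set $\delta=\delta_0$. Let $\map{j}{V}{M}$ be the iterated ultrapower embedding of length $\lambda^+$ given by a normal measure on $\delta$. Then $j(\kappa)\geq j(\delta)>\lambda$.

\begin{claim*}
There is no obstruction for $\langle j(V_\eta),\lambda,j(\kappa)\rangle$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Assume that $\langle\bar\eta,\bar\kappa,e\rangle$ is an obstruction. Since $\lambda\leq\vert j(V_\eta)\vert$, we have $V_{\bar\eta}\prec_{\Sigma_2}V_\lambda$ and so $\bar\eta\in C^{(2)}$. As $\varphi$ is a $\Pi_3$-formula, it follows from \ref{O2} that $\bar\kappa$ is a cardinal for which $\varphi(\bar\kappa)$ fails in $V$. In particular, $\bar\kappa\neq\kappa$. Moreover, the embeddings $e$ and $j$ show that
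\begin{equation}\label{equation:Equivalent}
\langle V_{\bar\eta},\in,\bar\kappa\rangle~\equiv~\langle V_\eta,\in,\kappa\rangle.
\end{equation}

Both structures are correct about measurability. In case \ref{case:b}, we obtain $\bar\kappa=\delta_0=\kappa$. In case \ref{case:c}, we obtain $\bar\kappa\geq\delta_0$ and hence $\varphi(\bar\kappa)$. Both conclusions are false. So we are in case \ref{case:a}, and $\bar\kappa\geq\delta_1$.

By Lemma \ref{lemma:Iterate}, the ordinal $\bar\kappa$ is movable over $\delta$ in $V_{\bar\eta}$. The same formula defines $\delta$ in $V_{\bar\eta}$ and $V_\eta$, so \eqref{equation:Equivalent} shows that $\kappa$ is movable over $\delta$ in $V_\eta$. By the choice of $\delta$, this is only possible if $\delta=\delta_1$ and $\kappa$ is movable over both $\delta_0$ and $\delta_1$ in $V_\eta$. Since $V_\eta\models F$, we can apply Theorem \ref{theorem:Movable} in $V_\eta$ to conclude that $\varphi(\kappa)$ holds there. This contradicts \ref{O2} and \eqref{equation:Equivalent}.
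\end{proof}

The claim shows that $\Psi_\varphi(V_{j(\theta)},V_{j(\theta)}^M,\lambda,j(\kappa),j(\eta))$ holds. Since $\lambda$ can be arbitrarily large, the maps $j\restriction V_{\theta+1}$ witness that $\kappa$ is $\Psi_\varphi$-large.
\end{proof}

We now derive the first two results from the introduction. Recall that, over $\ZFC$, the $\Pi_3$-formulas are closed under bounded quantification, and that extendibility is a $\Pi_3$-property.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
Proposition \ref{proposition:Pi3} shows that \eqref{item:Main1} implies \eqref{item:Main2}. Conversely, apply Theorem \ref{theorem:General} to a $\Pi_3$-formula $\varphi$ as in \eqref{item:Main2}. If $\varphi(\kappa)$ holds, then either $\kappa\geq\delta_1$, or $\kappa\geq\delta_0$ and $P(\delta_0)$ holds. So case \ref{case:a} or case \ref{case:c} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Pointwise}]
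Apply Theorem \ref{theorem:General} to a $\Pi_3$-formula $\varphi(\kappa)$ stating that $P(\kappa)$ holds or some $\delta\leq\kappa$ is extendible. Every cardinal satisfying $\varphi$ falls under case \ref{case:a} or case \ref{case:b}.
\end{proof}

\section{On the naturalness criterion}\label{section:Natural}

In \cite[Definition 4.3]{HLM}, a formula $\Psi$ is said to \emph{naturally induce a large cardinal property below extendibility via outward compactness} if it is a theorem of $\ZFC$ that, at some infinite cardinal $\kappa$, some ${<}\kappa$-satisfiable $\LL^2$-theory fails to be $\Psi$-outward satisfiable. The characterization of strong compactness given in that paper does not meet this criterion. The argument of \cite[Proposition 4.4]{HLM} shows that our formulas do.

\begin{proposition}\label{proposition:Natural}
Each formula $\Psi_\varphi$ from Section \ref{section:Characterizations} naturally induces a large cardinal property below extendibility via outward compactness.
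\end{proposition}

\begin{proof}
There are $\LL^2$-sentences whose satisfiability is equivalent to $\CH$ and to $\neg\CH$, respectively. Let $\psi$ be the one that is satisfiable, and let $\mathbb{P}$ be a partial order that changes the truth value of $\CH$. Fix an uncountable cardinal $\kappa$ and a limit ordinal $\eta>\kappa$. Pick $\vartheta\in C^{(1)}$ above $\eta$ such that $\mathbb{P}\in V_\vartheta$ and $\mathbb{P}$ forces the $\vartheta$-th level of the extension to satisfy $\ZFC^*$.

Every $\Coll(\omega,\vartheta)$-generic extension contains a filter $g$ that is $\mathbb{P}$-generic over $V$. Set $N=V_\vartheta^{V[g]}$, and let $\lambda<\kappa$ be any infinite cardinal of $N$. In $V[g]$, there is no obstruction for $\langle V_\eta^V,\lambda,\kappa\rangle$, because the domain and the target of its embedding would disagree about $\CH$. Hence $\Psi_\varphi(N,V_\vartheta^V,\lambda,\kappa,\eta)$ holds. But $\psi$ is not satisfiable in $N$. So the satisfiable theory $\{\psi\}$ is not $\Psi_\varphi$-outward satisfiable at $\kappa$.
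\end{proof}

Since strong compactness is a $\Pi_2$-property, we obtain the answer to \cite[Question 7.4]{HLM}.

\begin{corollary}
There is an $\LL^2$-measure of closeness $\Psi$ that meets the above criterion such that, provably in $\ZFC$, a cardinal $\kappa$ is $\Psi$-large if and only if some $\delta\leq\kappa$ is strongly compact. \qed
\end{corollary}

This formula is not a simple closure condition like those used for Theorem \ref{theorem:HLM}. Note also that Proposition \ref{proposition:Natural} applies to the formula that Theorem \ref{theorem:Main} provides for extendibility itself. The criterion therefore does not restrict which of the properties in that theorem can be characterized.

\section{Globally superstrong cardinals}\label{section:GSS}

Call an elementary embedding $\map{j}{V}{M}$ \emph{full at $\kappa$} if $j(V_\kappa)=V_{j(\kappa)}$. Such an embedding is also full at all smaller ordinals. A cardinal $\kappa$ is \emph{globally superstrong} \cite{CT} if it is sent to arbitrarily large ordinals by embeddings that are full at $\kappa$ and have critical point $\kappa$.

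The $\LL^2$-measure of closeness $\Psi_{gss}(N,M,\mu,\nu,\rho)$ from \cite[Section 7]{HLM} states that the tuple is suitable and $N\cap V_\nu\subseteq M$. By Lemma \ref{lemma:Extender}, a cardinal $\kappa$ is $\Psi_{gss}$-large if and only if it is sent to arbitrarily large ordinals by embeddings that are full at $\kappa$. Here it suffices to consider extender embeddings. In particular, globally superstrong cardinals are $\Psi_{gss}$-large.

\begin{lemma}\label{lemma:BelowSC}
If $\delta$ is supercompact, then some $\kappa<\delta$ is $\Psi_{gss}$-large.
\end{lemma}

\begin{proof}
Let $\lambda\in C^{(1)}$ be greater than $\delta$, and let $\gamma$ be the next element of $C^{(1)}$. By Magidor's characterization of supercompactness (see \cite[Theorem 22.10]{Kan}), there is an $\alpha<\delta$ and an elementary embedding $\map{e}{V_\alpha}{V_\gamma}$. Then $\alpha\in C^{(1)}$, the set $C^{(1)}\cap\alpha$ has a largest element $\kappa$, and $e(\kappa)=\lambda$. Lemma \ref{lemma:Extender} yields an extender $E$ with $j_E(V_\kappa)=V_\lambda$. A single cardinal $\kappa<\delta$ arises in this way for unboundedly many $\lambda$.
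\end{proof}

The next lemma is proved by the usual iteration argument (compare \cite[Lemma 2.11]{HLM}).

\begin{lemma}\label{lemma:SmallCrit}
If $j$ is full at $\kappa\in C^{(1)}$ and $\crit(j)<\kappa<j(\kappa)$, then $\crit(j)$ is supercompact in $V_\kappa$.
\end{lemma}

\begin{proof}
Set $\mu=\crit(j)$. For $n\geq1$, let $\map{j^n}{V}{M_n}$ be the $n$-fold composition of $j$, so that $M_{n+1}=j(M_n)$. The ordinal $\zeta=\sup_n j^n(\mu)$ is fixed by $j$. If $\zeta\leq\kappa$, then $\zeta<\kappa$, and $j$ restricts to a non-trivial elementary embedding of $V_{\zeta+2}$ into itself. This contradicts the Kunen Inconsistency \cite[Corollary 23.14]{Kan}. Hence $j^m(\mu)>\kappa$ for some $m\geq1$.

Fix $\mu\leq\tau<\kappa$. We show by induction that $V_{j(\kappa)}\subseteq M_n$ and $j^n\restriction\tau\in M_n$ for all $n\geq1$. For $n=1$, this holds because $j\restriction\tau\in V_{j(\kappa)}$. If it holds for $n$, then $V_{j(\kappa)}=j(V_\kappa)\subseteq M_{n+1}$ and
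$$j^{n+1}\restriction\tau~=~j(j^n\restriction\tau)\circ(j\restriction\tau)~\in~M_{n+1}.$$
Thus $\Set{A\subseteq\pow_\mu(\tau)}{j^m[\tau]\in j^m(A)}$ is a normal fine ultrafilter, and it belongs to $V_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:GSS}]
By Theorem \ref{theorem:Duality}, we may work with $\Psi_{gss}$-large cardinals. We have seen that one exists if there is a supercompact or a globally superstrong cardinal. The converse will follow from \eqref{item:GSS2}. Let $\kappa$ be the least $\Psi_{gss}$-large cardinal.

\begin{claim*}
There is an ordinal $b$ such that $j[\kappa]\subseteq b$ for every $j$ that is full at $\kappa$. Moreover, $\kappa\in C^{(1)}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $j$ range over the embeddings that are full at $\kappa$. For each cardinal $\alpha<\kappa$, the values $j(\alpha)$ are bounded, by the minimality of $\kappa$. Since $j(\alpha)$ and $j(\vert\alpha\vert)$ have the same cardinality, the same is true for all ordinals $\alpha<\kappa$. This gives $b$. If $\kappa\leq\vert V_\alpha\vert$ for some $\alpha<\kappa$, then $\vert j(\kappa)\vert\leq\vert V_b\vert$ for all $j$, which is impossible. As $\kappa$ is uncountable, it follows that $\kappa\in C^{(1)}$.
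\end{proof}

By elementarity, we have $j(\kappa)\in C^{(1)}$ whenever $j$ is full at $\kappa$.

\begin{claim*}
If $\pi(v)$ is a $\Pi_3$-formula, $\xi<\kappa$ and $V_\kappa\models\pi(\xi)$, then $\pi(j(\xi))$ holds in $V$ for some $j$ that is full at $\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By the first claim, there is a $\xi'<b$ such that embeddings $j$ that are full at $\kappa$ and satisfy $j(\xi)=\xi'$ send $\kappa$ to arbitrarily large ordinals. Hence $\pi(\xi')$ holds in $V_\gamma$ for arbitrarily large $\gamma\in C^{(1)}$. Since $\Sigma_2$-statements are upwards absolute from these models, $\pi(\xi')$ is true.
\end{proof}

\begin{claim*}
No cardinal is $\Psi_{gss}$-large in $V_\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Assume that $\xi$ is such a cardinal. By Proposition \ref{proposition:Pi3} and the second claim, $j(\xi)$ is $\Psi_{gss}$-large for some $j$ that is full at $\kappa$. If $i$ is full at $j(\xi)$, then $i(j(V_\xi))=i(V_{j(\xi)})=V_{i(j(\xi))}$, so $i\circ j$ is full at $\xi$. Hence $\xi$ is $\Psi_{gss}$-large, contradicting the minimality of $\kappa$.
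\end{proof}

\eqref{item:GSS1} Let $\delta$ be the least supercompact cardinal. Then $\kappa<\delta$ by Lemma \ref{lemma:BelowSC}. If $j$ is full at $\kappa$ and $j(\kappa)>\delta$, then $\delta$ is supercompact in $V_{j(\kappa)}$. So some cardinal is supercompact in $V_\kappa$. If $\kappa$ were regular, then $V_\kappa$ would satisfy $\ZFC$, and Lemma \ref{lemma:BelowSC} applied in $V_\kappa$ would contradict the third claim. Thus $\kappa$ is singular. Globally superstrong cardinals are regular and $\Psi_{gss}$-large, so they are all greater than $\kappa$.

\eqref{item:GSS2} Assume that there is no supercompact cardinal. By the second claim, no cardinal is supercompact in $V_\kappa$. By Lemma \ref{lemma:SmallCrit}, every embedding that is full at $\kappa$ and moves $\kappa$ has critical point $\kappa$. So $\kappa$ is globally superstrong, and it is the least such cardinal.

Finally, assume that some $j$ is full at $\kappa^+$ and moves $\kappa^+$. Then $j$ moves $\kappa$, so $\crit(j)=\kappa$. Since the target model contains $V_{j(\kappa)+1}$, the cardinal $j(\kappa)$ is inaccessible. Hence there are unboundedly many limit ordinals $\gamma$ between $\kappa$ and $j(\kappa)$ such that $V_\gamma$ is closed under $j(f)$ for all $\map{f}{V_\kappa}{V_\kappa}$. For each such $\gamma$, the ultrafilters on $V_\kappa$ derived from $j$ and the elements of $V_\gamma$ form an extender $E\in V_{j(\kappa)}$. The set $j_E(V_\kappa)$ is the transitive collapse of
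$$\Set{j(f)(a)}{\map{f}{V_\kappa}{V_\kappa},~a\in V_\gamma}~=~V_\gamma.$$
Thus $\kappa$ is $\Psi_{gss}$-large in $V_{j(\kappa)}$. By elementarity, this contradicts the third claim. So $\kappa^+$ is not $\Psi_{gss}$-large.
\end{proof}

\section{Open questions}

Theorems \ref{theorem:Main} and \ref{theorem:Pointwise} cover all infinite cardinals. For an arbitrary $\Pi_3$-formula $\varphi$, however, Theorem \ref{theorem:General} does not give the converse at cardinals $\kappa>\delta_0$ such that $\delta_0$ is the only measurable cardinal less than or equal to $\kappa$. A positive answer to the following question would remove this restriction, because one could then always take $\delta=\delta_0$ in its proof.

\begin{question}
Does $\ZFC$ prove that if $\kappa$ is movable over the least measurable cardinal, then some $\delta\leq\kappa$ is extendible?
\end{question}

The results of Section \ref{section:Natural} suggest looking for a more demanding notion of naturalness. One candidate is to require that closeness is preserved when the smaller model is enlarged.

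\begin{question}
Can strong compactness be characterized by an $\LL^2$-measure of closeness $\Psi$ such that $\Psi(N,M,\mu,\nu,\rho)$ implies $\Psi(N,M',\mu,\nu,\rho)$ for all transitive models $M\subseteq M'\subseteq N$ of $\ZFC^*$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bag}
Joan Bagaria, \emph{$C^{(n)}$-cardinals}, Arch. Math. Logic \textbf{51} (2012), no.~3-4, 213--240.

\bibitem{BM1}
Joan Bagaria and Menachem Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), no.~4, 1857--1877.

\bibitem{BM2}
Joan Bagaria and Menachem Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. \textbf{79} (2014), no.~1, 266--278.

\bibitem{Boney}
Will Boney, \emph{Model theoretic characterizations of large cardinals}, Israel J. Math. \textbf{236} (2020), no.~1, 133--181.

\bibitem{BDGM}
Will Boney, Stamatis Dimopoulos, Victoria Gitman, and Menachem Magidor, \emph{Model theoretic characterizations of large cardinals revisited}, Trans. Amer. Math. Soc. \textbf{377} (2024), no.~10, 6827--6861.

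\bibitem{BO}
Will Boney and Jonathan Osinski, \emph{Model-theoretic characterizations of large cardinals (Re)${}^2$visited}, arXiv:2505.15574.

\bibitem{CT}
Jinglun Cai and Konstantinos Tsaprounis, \emph{On strengthenings of superstrong cardinals}, New York J. Math. \textbf{25} (2019), 174--194.

\bibitem{G1}
Gabriel Goldberg, \emph{Some combinatorial properties of Ultimate $L$ and $V$}, arXiv:2007.04812.

\bibitem{G2}
Gabriel Goldberg, \emph{The uniqueness of elementary embeddings}, arXiv:2103.13961.

\bibitem{Ham}
Joel David Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003), no.~3, 257--277.

\bibitem{HLM}
Peter Holy, Philipp L\"ucke, and Sandra M\"uller, \emph{Outward compactness}, arXiv:2402.15788.

\bibitem{Kan}
Akihiro Kanamori, \emph{The higher infinite}, second ed., Springer Monographs in Mathematics, Springer-Verlag, Berlin, 2003.

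\bibitem{Kun}
Kenneth Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic \textbf{1} (1970), 179--227.

\bibitem{Mag}
Menachem Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. \textbf{10} (1971), 147--157.

\bibitem{OP}
Jonathan Osinski and Alejandro Poveda, \emph{Compactness characterisations of large cardinals with strong Henkin models}, Z. Math. Log. Grundl. Math. \textbf{72} (2026), 45--53.

\end{thebibliography}

\end{document}
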